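\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{GWT}{Generic Word Theorem}
\newtheorem*{UBT}{Upper Bound Theorem}
\newtheorem*{CT}{Complexity Theorem}
\newtheorem*{NCT}{Non-Classifiability Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\outflow}{outflow}

\title{On the Generic Value of Stable Commutator Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brantner proved that generic words of large reduced length $m$ in groups
$\ZZ^r\ast\ZZ^s$ have stable commutator length close to $\frac m4-1$. We give a
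short proof which uses no polyhedra and removes the error term: the generic
value is exactly $\frac m4-1$ for every even $m\geq10$. The upper bound comes
from gluing at most four polygons, and the lower bound from counting discs.

We then give short proofs of his theorems on the hardness of computing $\scl$
and on the extremal points of Calegari's polyhedra.
\end{abstract}

\maketitle

\section{Introduction}

Stable commutator length ($\scl$) measures how economically the powers of a loop
can be bounded by surfaces (see \cite{scl}). In a free product, a natural first
question about it is:
\begin{quote}
How much does the number of syllables of a word tell us about its $\scl$?
\end{quote}

For free products of free abelian groups, Calegari \cite{sails} expressed $\scl$
as the solution of an optimisation problem over polyhedra of flows, and Chen
\cite{chen} later extended the method to other factors. Working from Calegari's
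formula, Brantner \cite{B} showed that the number of syllables determines the
$\scl$ of a generic long word up to a small error. The delicate case is that of
$2n$ syllables with $n$ even. There he constructs a flow containing $(n-1)!-1$
Hamiltonian cycles, at the price of an error of about $\frac1n$, and he leaves
the sharp bound as an open problem.

We show that four Hamiltonian cycles suffice, and that they leave no error.
They can be glued into a surface by hand. As the lower bound can also be read
off directly from a surface, the flows, the polyhedra and Calegari's formula all
drop out of the proof.

\subsection{Main Results}
Let $A$ and $B$ be free abelian groups of countable rank, and write their
elements as $\mathbf a^{v}$ and $\mathbf b^{v}$ with $v\in\ZZ^\infty$. We
consider words
\[
w=\phi(x,y)=\mathbf a^{x_1}\mathbf b^{y_1}\cdots\mathbf a^{x_n}\mathbf b^{y_n}
\in A\ast B,\qquad x_j,y_j\neq0,\quad \sum_jx_j=\sum_jy_j=0.
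\]
Up to conjugacy, these are all the nontrivial elements of the commutator
subgroup. The \emph{reduced length} of $w$ is $m=2n$. The $i$-th coordinates of
$x_1,\dots,x_n$ form a vector $x^{(i)}$ in $V=\{z\in\ZZ^n\mid\sum_jz_j=0\}$, and
$y^{(i)}\in V$ is defined in the same way.

Our first result settles the open problem just mentioned.

\begin{UBT}
If $n\geq3$ and $n\neq4$, every word of reduced length $2n$ has
$\scl(w)\leq\frac n2-1$.
\end{UBT}

We use the same notion of genericity as \cite{B}.

\begin{definition}
A property holds \emph{generically} in reduced length $2n$ if there is a finite
union $W$ of submodules of $V$, each of rank at most $n-2$, such that the
property holds for $\phi(x,y)$ as soon as some $x^{(i)}$ and some $y^{(i')}$ lie
outside $W$.
\end{definition}

\begin{GWT}
For every even $m\geq10$, and for $m=6$, words $w$ of reduced length $m$
generically satisfy
\[
\scl(w)=\frac m4-1.
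\]
\end{GWT}

The main theorem of \cite{B} asserts that, for each $\epsilon>0$ and all large
$m$, generically $\scl(w)\in[\frac m4-1,\frac m4-1+\epsilon]$. Thus we may take
$\epsilon=0$. The whole proof is in Section~\ref{sec:generic}.

The rest of the paper reproves the other two principal results of \cite{B}, in
Sections~\ref{sec:complexity} and~\ref{sec:polyhedra} respectively.

\begin{CT}
It is $\mathsf{NP}$-hard to compute $\scl(\phi(x,y))$ in $F_2=\ZZ\ast\ZZ$ from
the binary expansions of the exponents.
\end{CT}

\begin{NCT}
Every strongly connected multi-digraph with at least one edge has a subdivision
which is the support of an extremal point of the flow-polyhedron of an
alternating word in $F_2$.
\end{NCT}

Cutting and gluing surfaces to study commutators is a classical technique (see
Culler \cite{culler}), and we use it in the form found in \cite[\S3]{sails}. The
statement of the lower bound and the count behind it, the two cycles used for
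odd $n$, and the exceptional submodules are all Brantner's. The new ingredient
in the main theorem is the construction for even $n$. Further debts are recorded
where they arise.

\section{Background}

\subsection{Stable Commutator Length}
Let $\cl(g)$ denote the least number of commutators with product $g$. By
definition, $\scl(w)=\lim_{k\to\infty}\cl(w^k)/k$. If a loop $\gamma$ in a space
$X$ represents $w\in\pi_1(X)$, the following facts are standard (see
\cite[\S2.1]{scl}, in particular Proposition~2.10).
\begin{enumerate}
\item[(S1)] If $w^k$ is a product of $g$ commutators, then $\gamma^k$ bounds a
map to $X$ of the oriented surface of genus $g$ with one boundary circle.
\item[(S2)] Let $S$ be a compact oriented surface without disc or sphere
components. If $S$ maps to $X$ so that $\partial S$ wraps positively around
$\gamma$ with total degree $k\geq1$, then $\scl(w)\leq-\chi(S)/2k$.
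\end{enumerate}

\subsection{The loop of a word}
Take connected complexes with fundamental groups $A$ and $B$, and join them by
an edge with midpoint $\ast$. Call the result $X$. Let $\alpha_j$ be a loop at
$\ast$ which represents $\mathbf a^{x_j}$ and otherwise stays on the $A$-side of
$\ast$, and choose $\beta_j$ on the $B$-side for $\mathbf b^{y_j}$. We call these
loops \emph{syllables}. Then $\gamma=\alpha_1\beta_1\cdots\alpha_n\beta_n$
represents $w$ and crosses $\ast$ exactly $2n$ times. Indices are read modulo
$n$.

Since $A$ is abelian and embeds in $A\ast B$, a product of loops $\alpha_j$, in
any order, is null-homotopic in $X$ if and only if the corresponding exponents
sum to zero. The same holds for the $\beta_j$.

\section{Estimates}

\subsection{Generic Value of scl}\label{sec:generic}
Let $p(x)$ be the least number of terms in a nonempty vanishing sum of the
$x_j$, with repetitions allowed. Note that $p(x)\leq n$.

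\begin{theorem}[Lower Bound]\label{lower}
For $w=\phi(x,y)$ we have
$\scl(w)\geq\frac n2\bigl(1-\frac1{p(x)}-\frac1{p(y)}\bigr)$.
\end{theorem}

\begin{proof}
Suppose that $w^k$ is a product of $g$ commutators, and let $f:S\to X$ be given
by (S1). Keeping $f|_{\partial S}$ fixed, make $f$ transverse to $\ast$. Then
$f^{-1}(\ast)$ consists of $kn$ arcs and possibly some circles. Cut $S$ along the
arcs only. The pieces have total Euler characteristic $1-2g+kn$. This is at most
the number of discs among them, since any other piece has $\chi\leq0$.

The boundary of a disc alternates between syllables and arcs mapping to $\ast$.
The two syllables adjoining one side of an arc lie on the same side of $\ast$, so
the disc carries only $\alpha$'s or only $\beta$'s. Its boundary is
null-homotopic, so it carries at least $p(x)$ syllables in the first case and at
least $p(y)$ in the second. There are $kn$ syllables of each kind in total, whence
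\[
1-2g+kn\leq\frac{kn}{p(x)}+\frac{kn}{p(y)}.
\]
Take $g=\cl(w^k)$, divide by $2k$ and let $k\to\infty$.
\end{proof}

For the upper bound we run this process backwards. Condition (ii) below is
Calegari's pairing condition, written for permutations.

\begin{lemma}[Gluing]\label{glue}
Let $\sigma_1,\dots,\sigma_k$ and $\rho_1,\dots,\rho_k$ be permutations of
$\ZZ/n$, with $d$ cycles between them. Assume that
\begin{enumerate}
\item[(i)] the $x_j$ sum to zero over each cycle of each $\sigma_l$, and the
$y_j$ sum to zero over each cycle of each $\rho_l$;
\item[(ii)] for every $j$, the lists $(\sigma_l(j))_l$ and $(\rho_l(j)+1)_l$
agree up to order.
\end{enumerate}
Then $\scl(\phi(x,y))\leq\frac n2-\frac d{2k}$.
\end{lemma}

\begin{proof}
For each cycle take an oriented polygon whose sides are alternately syllables
and \emph{seams}, with one of each for every element $j$ of the cycle. For a
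cycle of $\sigma_l$, the seam of index $j$ runs from the end of $\alpha_j$ to the
start of $\alpha_{\sigma_l(j)}$. For a cycle of $\rho_l$, it runs from the end of
$\beta_{\rho_l(j)}$ to the start of $\beta_j$. Send the seams to $\ast$. By (i),
this map of the boundary extends over each polygon.

By (ii), we can match the $k$ seams of index $j$ of the first kind with the $k$
of the second kind so that $\sigma_l(j)=\rho_{l'}(j)+1$ in each pair. Glue
matched seams, reversing direction. This gives an oriented surface $S$ with
$\chi(S)=d-kn$, along whose boundary every $\alpha_j$ is followed by $\beta_j$ and
every $\beta_i$ by $\alpha_{i+1}$. So $\partial S$ wraps positively around
$\gamma$, with total degree $k$. Every component of $S$ has boundary, and none is
a disc because $w$ has infinite order. Now apply (S2).
\end{proof}

\begin{theorem}[Upper Bound]\label{upper}
If $n\geq3$ and $n\neq4$, then $\scl(\phi(x,y))\leq\frac n2-1$.
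\end{theorem}

\begin{proof}
If all the permutations in Lemma~\ref{glue} are $n$-cycles, then (i) is automatic
and $d=2k$. So it suffices to find $n$-cycles satisfying (ii). Put
$\theta(j)=j+1$, and compose permutations from right to left.

\textbf{$n$ odd:} Take $\sigma_1=\theta^2$ and $\rho_1=\theta$.

\textbf{$n$ even, $n\geq6$:} With the transpositions $s=(1\;4)$ and $t=(2\;5)$,
take
\[
\sigma_1=\theta^2s,\qquad\sigma_2=\theta^2t,\qquad
\rho_1=\theta,\qquad\rho_2=\theta st.
\]
The two cycles of $\theta^2$ consist of the even and the odd residues. Each of
$s,t$ exchanges an even residue with an odd one, and so merges these cycles.
Hence $\sigma_1$ and $\sigma_2$ are $n$-cycles. So are $\rho_1$ and
$\rho_2=(1\;5\;3\;4\;2\;6\;7\,\cdots\,n)$. Since $s$ and $t$ are disjoint, the
lists $(s(j),t(j))$ and $(j,st(j))$ agree up to order. Adding $2$ to each entry
gives (ii).
\end{proof}

\begin{proof}[Proof of the Generic Word Theorem]
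Let $W$ be the union of the finitely many submodules
\[
W_\lambda=\Bigl\{z\in V\Bigm|\sum_j\lambda_jz_j=0\Bigr\},
\qquad\lambda\in\NN_0^n,\quad0<\sum_j\lambda_j<n.
\]
No such $\lambda$ is proportional to $(1,\dots,1)$, so each $W_\lambda$ has rank
$n-2$. If some $x^{(i)}$ and some $y^{(i')}$ lie outside $W$, then $p(x)=p(y)=n$.
Theorems~\ref{lower} and~\ref{upper} now give $\scl(w)=\frac n2-1=\frac m4-1$.
\end{proof}

\begin{remark}\label{rem}
For $y=(1,\dots,1,1-n)$, the number of terms in a vanishing sum is $n$ times the
multiplicity of the last entry, so $p(y)=n$. Hence $\phi(y,y)\in F_2$ attains the
bound of Theorem~\ref{upper}. That bound fails for $n=4$, where a computer
calculation reported in \cite{B} gives a word with $\scl=\frac76$.
\end{remark}

\subsection{Complexity of Computing scl}\label{sec:complexity}
We reduce from \textsf{PARTITION}, which is $\mathsf{NP}$-complete \cite{karp}:
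given integers $c_1,\dots,c_r\geq0$, are there signs $\varepsilon_i=\pm1$ with
$\sum_i\varepsilon_ic_i=0$? The ideas of using two exponents for each number and
of packing several equations into one come from Manners' appendix to \cite{B},
and the choice of $y$ is Brantner's. Packing rests on the following fact, seen by
looking at the lowest nonzero coefficient.
\begin{enumerate}
\item[(D)] An integer polynomial which vanishes at an integer $K>0$, and whose
coefficients are less than $K$ in absolute value, is zero.
\end{enumerate}

\begin{theorem}[Complexity]
For words $\phi(x,y)\in F_2$ with exponents in binary, it is $\mathsf{NP}$-hard to
distinguish $\scl\geq\frac n2-1$ from $\scl\leq\frac n2-\frac32$.
\end{theorem}

\begin{proof}
Append zeros to the $c_i$ so that $r\geq3$ is odd. Put $n=2r$ and
$K=n(1+\sum_ic_i)$. Let $u_i=K^i$ for $1\leq i<r$, let $u_r=-\sum_{i<r}u_i$, and
define
\[
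x_i=u_i+c_i,\quad x_{i+r}=u_i-c_i\quad(1\leq i\leq r),\qquad y=(1,\dots,1,1-n).
\]
The $x_j$ are nonzero, sum to zero, and can be computed in polynomial time.

\textbf{Case (1): there is no partition.} Suppose that $\sum_j\lambda_jx_j=0$,
where $\lambda\in\NN_0^n$ and $0<\sum_j\lambda_j<n$. With
$\nu_i=\lambda_i+\lambda_{i+r}$, this reads
\[
\sum_{i=1}^r(\lambda_i-\lambda_{i+r})c_i+\sum_{i=1}^{r-1}(\nu_i-\nu_r)K^i=0.
\]
By (D), the first sum vanishes and the $\nu_i$ are all equal. Their total is
positive and less than $2r$, so they equal $1$. Then the signs
$\lambda_i-\lambda_{i+r}$ give a partition, a contradiction. Thus $p(x)=n$, and
Theorem~\ref{lower} with Remark~\ref{rem} gives $\scl\geq\frac n2-1$.

\textbf{Case (2): there is a partition.} Let $J\subset\ZZ/n$ contain $i$ when
$\varepsilon_i=1$ and $i+r$ when $\varepsilon_i=-1$. The $x_j$ sum to zero over
$J$ and over its complement, and each of these sets maps bijectively onto
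$\ZZ/r$. Let $\sigma$ be the permutation which preserves $J$ and satisfies
$\sigma(j)\equiv j+2\pmod r$. As $r$ is odd, its cycles are $J$ and the
complement of $J$.

Put $\rho=\theta^{-1}\sigma$. Since $\rho(j)\equiv j+1\pmod r$, it consists of one
$n$-cycle or of two $r$-cycles. But $\sigma$ is even and $\theta$ is odd, so
$\rho$ is odd and must be an $n$-cycle. Lemma~\ref{glue} with $k=1$ and $d=3$
gives $\scl\leq\frac n2-\frac32$.
\end{proof}

\section{Polyhedra}\label{sec:polyhedra}

A \emph{flow} on a multi-digraph is a nonnegative function $g$ on the edges with
equal inflow and outflow at each vertex. We write $|g|=\sum_eg(e)$.

\begin{definition}[\cite{sails,B}]
For $x\in\ZZ^n$, let $V(x)$ be the cone of flows $g$ on the complete digraph
$G_n$ with $\sum_jx_j\outflow_j(g)=0$. Let $D(x)$ be the set of its nonzero
integral elements with connected support. The \emph{flow-polyhedra} of the word
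$\phi(x,y)\in F_2$ are $P(x)=\conv(D(x))+V(x)$ and $P(y)$.
\end{definition}

We prove the Non-Classifiability Theorem with the same word as in \cite{B}. It is
the alternating word $\phi(x,x)$ of reduced length $4N$, for $x$ and $N$ as
below.

\begin{theorem}[Non-Classifiability]
Let $G$ be a strongly connected multi-digraph with $M$ vertices and $E>0$ edges.
Put $N=M+3E^{3ME+1}$, and let $x$ consist of $N$ entries $1$ followed by $N$
entries $-1$. Then $P(x)$ has an extremal point whose support is a subdivision of
$G$.
\end{theorem}

We keep Brantner's three steps: choose a flow, choose edge-weights by a digit
expansion, and realise the weights by subdividing. His argument needs an edge
carrying flow $1$, and a structural lemma on digraphs to find one. We instead
make the chosen flow the unique minimiser of $|\cdot|$.

\begin{proof}
\textbf{Step (1).} Choose a simple directed cycle through each edge, add these
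cycles, and divide by the greatest common divisor of the values. The result is a
primitive integral flow $f$, positive on every edge, with $F:=|f|\leq ME$.

\textbf{Step (2).} Number the edges $e_0,\dots,e_{E-1}$ and put $K=F^2+1$. For a
function $g$ on the edges write $[g]=\sum_jg(e_j)K^j$, and define weights
$u(e_j)=FK^j-[f]$. Then
\[
u\cdot g=\bigl[\,Fg-|g|f\,\bigr],
\]
so $u\cdot f=0$. Conversely, let $g$ be an integral flow with $u\cdot g=0$ and
$0<|g|\leq F$. The entries of $Fg-|g|f$ are at most $F^2$ in absolute value, so
they vanish by (D). As $f$ is primitive, $g=f$. Thus $f$ is the unique minimiser
of $|g|$ among nonzero integral flows with $u\cdot g=0$.

\textbf{Step (3).} Place the vertices of $G$ at distinct vertices $j$ of
$G_{2N}$ with $x_j=1$. Replace each edge $e$ by a directed path through unused
vertices, of which $|u(e)|+u(e)$ have $x_j=1$ and $|u(e)|+1$ have $x_j=-1$. There
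is room for this. Indeed, if $E=1$ then $M=F=1$, and otherwise $K\leq F^3$ and
$F\leq ME\leq E^M$. In both cases $|u(e)|\leq FK^{E-1}\leq E^{3ME}$, so we use at
most $N$ vertices of each sign.

We obtain a subdivision $H\subset G_{2N}$ of $G$. Identify flows supported in $H$
with flows on $G$. The entries of $x$ along the path for $e$, counting its initial
but not its final vertex, sum to $u(e)$. So such a flow $g$ lies in $V(x)$
exactly when $u\cdot g=0$. In particular, $f\in D(x)$.

Suppose that $f=\sum_it_id_i+v$, with $t_i>0$, $\sum_it_i=1$, $d_i\in D(x)$ and
$v\in V(x)$. All terms are nonnegative, hence supported in $H$. Regarding them as
flows on $G$, we have $F=\sum_it_i|d_i|+|v|$. By Step (2), this forces $v=0$ and
$d_i=f$ for all $i$. Any expression of $f$ as a convex combination of points of
$P(x)$ expands into one of this form, so $f$ is extremal.
\end{proof}

\end{document}
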